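\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\medskip\centerline{\bf Proof:}\nopagebreak\smallskip}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\hh}{\mathsf h}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}

\begin{document}

\title{Integrable deformations of two-component Hamiltonian systems
in $2+1$ dimensions: classification to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, to all orders in the dispersion parameter, the formal integrable deformations of two-component Hamiltonian systems of hydrodynamic type in $2+1$ dimensions. All three types of Poisson bracket are covered, and the bracket may be deformed together with the Hamiltonian. Integrability forces the deformation of the bracket to be trivial. The Hamiltonian is either rigid or has a single one-parameter family of deformations, which we obtain from Hirota's difference equation. At the level of formal series this proves the conjectures of Ferapontov, Novikov and Stoilov on brackets of types I and III and on extension to all orders.
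\end{abstract}

\section{Introduction}

In $1+1$ dimensions, integrable deformations of a Hamiltonian system of hydrodynamic type typically involve arbitrary functions \cite{Dub}, and nothing is lost by keeping the Poisson bracket fixed \cite{Get}. The corresponding problem in $2+1$ dimensions was posed by Ferapontov, Novikov and Stoilov \cite{FNS}. It concerns the systems
\begin{equation}
u_t=P\,\delta H_0/\delta u,\qquad u=(v,w)^T,\qquad H_0=\int h(v,w)\,dxdy,
\label{seed}
\end{equation}
where $P$ is one of the following operators, said to be of type I, II and III \cite{FOS}:
$$
\begin{pmatrix}\partial_x&0\\0&\partial_y\end{pmatrix},\qquad
\begin{pmatrix}0&\partial_x\\ \partial_x&\partial_y\end{pmatrix},\qquad
\begin{pmatrix}2v\partial_x+v_x&w\partial_x+v\partial_y+v_y\\
w\partial_x+v\partial_y+w_x&2w\partial_y+w_y\end{pmatrix}.
$$
System (\ref{seed}) is assumed integrable by the method of hydrodynamic reductions \cite{FK}. A deformation $H=H_0+\ep H_1+\ep^2H_2+\dots$ is called integrable if it inherits these reductions \cite{FM,FMN}. The main result of \cite{FNS}, obtained by direct calculation, says that a Hamiltonian of type II is nontrivially deformable to the order $\ep^2$ exactly when
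\begin{equation}
\operatorname{rank}\begin{pmatrix}h_{vvv}&h_{vvw}&h_{vww}\\
h_{vvw}&h_{vww}&h_{www}\end{pmatrix}=1.
\label{rank}
\end{equation}
Three further statements were conjectured there:
\begin{itemize}
\item The criterion (\ref{rank}) also holds for type I.
\item For type III, every integrable deformation of the order $\ep^2$ is trivial.
\item The deformations of types I and II extend to all orders. An extension was found only for $h=w^2/2+e^v$, where it gives the $2D$ Toda equation.
\end{itemize}
The same paper asked whether deformations of $P$ are always trivial. Casati \cite{Cas} has since found nontrivial deformations of the order $\ep^2$ for each of the three operators (see \cite{CCS} for the scalar case), so fixing $P$ is a priori a restriction. Dispersive deformations of a different variational class were recently constructed in \cite{XFP}. We know of no published proof of any of the three conjectures.

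Here we solve the problem to all orders, for deformations $(P_\ep,H)$ of the pair $(P,H_0)$. In the Hamiltonian operator $P_\ep=P+\ep P_1+\dots$ the term $P_m$ has degree $m+1$ in the $x$- and $y$-derivatives, and the density of $H_m$ has degree $m$. Two pairs are {\it equivalent} if they are related by a Miura transformation $u\to u+\ep X_1+\ep^2X_2+\dots$, $\deg X_m=m$.

We work over $\mathbb C$, with $h$ analytic, and assume that (\ref{seed}) is nonlinear and has a smooth characteristic conic. The coefficients of deformations, transformations and deformed reductions are formal Taylor series at a generic constant state $u_0$.

\begin{theorem}\label{T1}
Let (\ref{seed}) be integrable.

(a) Suppose that $P$ is of type III, or that $P$ is of type I or II and (\ref{rank}) fails. Then every deformation which is integrable to all orders is equivalent to $(P,H_0)$.

(b) Suppose that $P$ is of type I or II and (\ref{rank}) holds. Then there are local Hamiltonians
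$$
H^{(c)}=H_0+c\ep^2H_2+c^2\ep^4H_4+\dots,\qquad c\in\mathbb C,
$$
with analytic coefficients, such that $(P,H^{(c)})$ is integrable to all orders. Every deformation which is integrable to all orders is equivalent to $(P,H^{(c)})$ for exactly one value of $c$.
\end{theorem}

The first two conjectures assume integrability to the order $\ep^2$ only. They also use a narrower equivalence, given by canonical transformations generated by local functionals. They are settled by the next result.

\begin{theorem}\label{T2}
Let $P$ be undeformed and let $H$ be integrable to the order $\ep^2$. Modulo $\ep^3$, a canonical transformation brings $H$ to $H_0$ in case (a), and to exactly one $H^{(c)}$ in case (b).
\end{theorem}

The flow of $H^{(c)}$ comes from a scalar equation for a potential $F$.

\medskip
\noindent{\bf Example 1.} For the type II density $h=w^2/2+e^v$ and $c=-4$ this is the Toda equation
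$$
F_{tt}-F_{ty}=\exp\left(\ep^{-2}\sinh^2(\ep\partial_x)F\right)-1.
$$

\noindent{\bf Example 2.} For the type II density $h=v^2/2+\frac{2\sqrt2}{3}w^{3/2}$ it is the KP equation
$$
F_{xx}+F_{ty}=F_{tt}+\tfrac12F_{tt}^2+\tfrac{c\ep^2}{12}F_{tttt}.
$$
In \cite[Sect.~7]{FNS} this equation was placed outside the Hamiltonian class because of its higher time derivatives. We show that a Miura transformation brings it into that class.

\medskip
Sects.~2 and 3 contain preliminaries. The Hamiltonians $H^{(c)}$ are constructed in Sect.~4 and shown to be integrable in Sect.~5. Necessary conditions for integrability are derived in Sect.~6 and applied to the three types in Sect.~7. The theorems are proved in Sect.~8.

\section{Integrable Hamiltonian densities}

Let $k=(\xi,\eta,\tau)$ be the symbol of $(\partial_x,\partial_y,\partial_t)$. Let $\hh$ be the Hessian of $h$ at $u_0$ and $P_0$ the symbol of $P$ at $u_0$. We measure $u$ from $u_0$. Linear terms of $h$ add only constant multiples of $u_x,u_y$ to (\ref{seed}), and we remove these by passing to a moving frame. By assumption the quadratic form
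$$
D(k)=\det M,\qquad M=\tau-P_0\hh,
$$
is nondegenerate. In particular, $\hh$ is invertible.

An $n$-component reduction consists of a function $u(R^1,\dots,R^n)$, $u(0)=0$, and commuting flows
\begin{equation}
R^i_t=\lambda^i(R)R^i_x,\qquad R^i_y=\mu^i(R)R^i_x,
\label{red}
\end{equation}
whose solutions give solutions of (\ref{seed}). We consider generic reductions: the vectors $\partial_iu(0)$ are pairwise independent and avoid finitely many directions. Reductions are governed by a Gibbons--Tsarev system, which expresses $\partial_i\partial_ju$, $i\ne j$, through $u$ and its first derivatives. Integrability means that this system is in involution \cite{FK}. Thus the restrictions of $u(R)$ to the $n$ coordinate axes are arbitrary curves, and they determine the reduction.

A deformation {\it inherits} a reduction if one can add to $u(R)$ and to (\ref{red}) terms of the orders $\ep^m$ so that the two flows still commute and yield solutions of the deformed system. These terms are polynomial in the $x$-derivatives of $R$, of degrees $m$ and $m+1$ respectively. Miura transformations preserve this property.

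\begin{lemma}\label{Lh}
In case (b), $h=\frac12u^T\hh u+f(z)$, where $z=\ell^Tu$ is a linear form and $f=O(z^3)$. Put
$$
{\bf a}(k)=\adj(M)P\ell,\qquad N(k)=\ell^T{\bf a},\qquad J=D^{-1}N,
$$
where in the last formula quadratic forms are regarded as $3\times3$ matrices. Then
\begin{equation}
f'''=\beta\det(1-f''J),\qquad \beta={\rm const}\ne0.
\label{ode}
\end{equation}
\end{lemma}

\pf
Let $\chi=h_{vw}^2\det h''$ for type I and $\chi=h_{ww}^2\det h''$ for type II. This is four times the discriminant of the form $\det(\tau-Ph'')$.

If $h_{www}\ne0$, write $(h_{vvv},h_{vvw},h_{vww})=(p^3,p^2,p)h_{www}$, as in \cite[Sect.~5]{FNS}. Cross-differentiation gives $p_v=pp_w$. The last two of the five integrability conditions \cite[Sects.~2, 8]{FNS} become
$$
h_{vwww}=p\,h_{wwww},\qquad \chi\,h_{wwww}=\chi_w\,h_{www}.
$$
The first of these gives $p_w=0$, so $p$ is constant. If $h_{www}\equiv0$, then $h_{vvv}$ is the only nonzero third derivative, and the first integrability condition reads $\chi h_{vvvv}=\chi_vh_{vvv}$. In both cases $h$ has the stated form and $f'''/\chi$ is constant. Finally, $\det(\tau-Ph'')=D-f''N$. \qed

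\section{Dispersive deformations and multi-wave solutions}

Multiplying a deformed system by $\hh$, we write it as
\begin{equation}
L(\partial)u=\tfrac12{\cal N}_2(u,u)+\tfrac16{\cal N}_3(u,u,u)+\dots,
\qquad L=L_0+O(\ep).
\label{gen}
\end{equation}
In this section the $\ep$-terms may contain $t$-derivatives. The matrix $L_0=\hh M$ is symmetric. In any basis of the $u$-plane its entries are coordinates on the $k$-space:
$$
L_0=\begin{pmatrix}\omega&-\zeta\\-\zeta&\ka\end{pmatrix}.
$$
The dispersion surface $\det L=0$ is parametrised by $(\ka,q)$:
$$
\zeta=\ka q,\qquad \omega=\omega(\ka,q)=\ka q^2+\varphi,\qquad
\varphi=\sum_{m\ge1}\ep^m\ka^{m+1}d_m(q).
$$
The $d_m$ are {\it polynomials}, and they are Miura invariants. Since $L_{22}=\ka+O(\ep)$, taking the Schur complement gives
\begin{equation}
L^{-1}=\frac{r\,l}{\omega-\omega(\ka,q)}+(\hbox{terms with only powers of $\ka$ in the denominator}).
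\label{schur}
\end{equation}
Here $r=(1,q)^T+O(\ep)$ and $l=(1,q)+O(\ep)$ are right and left null vectors. They are series in $\ep\ka$ with coefficients polynomial in $q$. On the cone $\det L_0=0$ we write $\tau=\ka\,\theta(q)$.

Take points $k_i$ of the dispersion surface with parameters $(\ka_i,q_i)$. Let $e_i$ be the corresponding exponentials, multiplied by nilpotent constants so that $e_i^2=0$. For a set $I$ of indices let $e_I$ be the product of the $e_i$, let $k_I,\ka_I$ be the sums of the $k_i,\ka_i$, and put
$$
q_I=\frac1{\ka_I}\sum_{i\in I}\ka_iq_i,\qquad
Q_I=\sum_{i<j\in I}\ka_i\ka_j(q_i-q_j)^2,\qquad
\Omega_I=\sum_{i\in I}\omega(\ka_i,q_i)-\omega(\ka_I,q_I).
$$
Then $\det L(k_I)=Q_I+O(\ep)$ and $\Omega_I=Q_I/\ka_I+O(\ep)$. Hence (\ref{gen}) has a unique {\it multi-wave solution} $u=\sum_{I\ne\emptyset}u_Ie_I$ with $u_i=r_i$. At each order in $\ep$ its coefficients are rational, and their denominators are products of the $Q_I$. By (\ref{schur}),
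\begin{equation}
u_{12}=\frac{V(1,2)}{\Omega_{12}}\,r_{12}+(\hbox{terms polynomial in }q_1,q_2),
\qquad V(1,2)=l_{12}\,{\cal N}_2(r_1,r_2),
\label{V}
\end{equation}
where $r_{12},l_{12}$ are taken at $(\ka_{12},q_{12})$.

The next statement links inheritance of reductions to the vanishing of resonant amplitudes, the integrability condition of Zakharov and Schulman \cite{ZS}.

\begin{proposition}\label{Pscat}
If (\ref{gen}) is integrable, then no $Q_I$ with $|I|\ge3$ occurs in the denominators of its multi-wave solutions. The same holds to any finite order in $\ep$.
\end{proposition}

\pf
By induction on $n\ge3$, it suffices to exclude $Q=Q_{1\dots n}$ from $u_{1\dots n}$. Take an $n$-component reduction with $\partial_iu(0)=(1,q_i^0)^T$, where the $q^0_i$ are generic, and deform it. The $\mu^i(0)$ are distinct, so the linear parts of the two commuting flows can be diagonalised simultaneously. The $i$th mode gives a curve $q_i=q_i^0+O(\ep)$ on the dispersion surface, with coefficients polynomial in $\ka_i$.

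Solve the $y$-equations in the form $R=\sum R_Ie_I$, with one wave in each mode. This requires division only by the nonzero linear forms $\sum_{i\in I}(\mu^i(0)-\mu^j(0))\xi_i$, $|I|\ge2$. By commutativity, the defect in the $t$-equations solves the linearised $y$-equations. It has no terms with $|I|=1$, so it vanishes. We have thus obtained the multi-wave solution, restricted to our curves, and all its denominators are products of linear forms in the $\ka_i$.

Suppose that $u_{1\dots n}$ has a pole on $Q=0$, and take the first order in $\ep$ where this happens. For generic $q_i^0$ the pole survives the restriction, since lower orders contribute no such pole. But $Q$ becomes an irreducible quadratic form in the $\ka_i$, as it has rank three. This is a contradiction. \qed

\section{Reconstruction of deformations to all orders}

In this section and the next we are in case (b), and $c\ne0$. We put $H^{(0)}=H_0$. Define
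$$
\Phi(s)=\frac{2\left(\cosh\sqrt{c\ep^2s}-1\right)}{c\ep^2}=s+\frac{c\ep^2}{12}s^2+\dots,
$$
and let $s(\rho)=D\rho^2+(N-D\operatorname{tr}J)\rho+s_0$ be the quadratic form with the matrix $D\adj(\rho-J)$. Set
$$
D_\ep=\frac1{2\pi i}\oint\frac{\Phi(s(\rho))\,d\rho}{\det(\rho-J)},\qquad
N_\ep=\frac1{2\pi i}\oint\frac{\rho\,\Phi(s(\rho))\,d\rho}{\det(\rho-J)},
$$
where the contour encloses all eigenvalues of $J$. Expanding $\Phi$ at $s_0$ we find
\begin{equation}
D_\ep\equiv\Phi'(s_0)D,\qquad N_\ep\equiv\Phi'(s_0)N
\qquad \hbox{modulo the ideal }\ep^2(D,N)^2.
\label{ideal}
\end{equation}
The coefficient of $N^2$ in this expansion of $D_\ep$ is $c\ep^2/12+O(\ep^4)$. Our scalar equation is
\begin{equation}
D_\ep(\partial)F=f'\big(N_\ep(\partial)F\big).
\label{scalar}
\end{equation}
For Examples 1 and 2 take the base points $v=0$ and $w=1/2$, respectively. In both cases $D=\tau^2-\tau\eta-\xi^2$. In the first, $N=\xi^2$, $N_\ep=-\Phi(-\xi^2)$ and $D_\ep+N_\ep=\tau^2-\tau\eta$. In the second, $N=\xi^2+\tau\eta$, $N_\ep=N-c\ep^2\tau^4/12$ and $D_\ep+N_\ep=\tau^2$.

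\begin{lemma}
For wave vectors $k_i$ on the surface $D_\ep=0$, equation (\ref{scalar}) has the solutions
\begin{equation}
F=-\frac{c\ep^2}{\beta}\log T,\qquad T=\sum_Ie_I\prod_{i<j\in I}A_{ij},\qquad
A_{ij}=-\frac{D_\ep(k_i-k_j)}{D_\ep(k_i+k_j)}.
\label{sol}
\end{equation}
\end{lemma}

\pf
Fix $D$ and $\beta$, let $N$ be an arbitrary quadratic form, and define $f$ by (\ref{ode}). Every coefficient of the required identity is polynomial in $N$. We may therefore assume that $J$ has distinct eigenvalues $\rho_i$. Put $\alpha_i=\prod_{j\ne i}(\rho_i-\rho_j)^{-1}$ and $y_i=\Phi(s(\rho_i))F$. Then
$$
\sum\alpha_i=\sum\alpha_i\rho_i=0,\qquad D_\ep F=\sum\alpha_iy_i,\qquad N_\ep F=\sum\alpha_i\rho_iy_i.
$$
With $z=N_\ep F$, equation (\ref{scalar}) says that $y_1-y_2=(\rho_1-\rho_2)(z-\rho_3f'(z))$, and cyclically. Differentiating in $z$ and using (\ref{ode}), one checks that along this curve
$$
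e^{-\beta(y_i-y_j)}=\frac{1-\rho_if''}{1-\rho_jf''}.
$$
So (\ref{scalar}) is the relation $\sum\alpha_ie^{-\beta y_i}=0$. Each $s(\rho_i)$ has rank one, hence $c\ep^2s(\rho_i)=({\bf b}_i\cdot k)^2$ for some vector ${\bf b}_i$. In terms of $T$ we obtain
$$
\sum\alpha_i\,T({\bf x}+{\bf b}_i)\,T({\bf x}-{\bf b}_i)=0,\qquad \sum\alpha_i=0.
$$
This is Hirota's difference equation, and (\ref{sol}) are its soliton solutions \cite{Hir,Miwa}. \qed

By (\ref{ideal}) we can write $(D_\ep,N_\ep)^T=g_0\,G\,(D,N)^T$ with $\det G=1$. Here the scalar $g_0$ and the matrix $G$ are series in $c\ep^2$, even in $k$, with leading term $1$. Consider the system
\begin{equation}
M(\partial)u=P\ell\,\psi,\qquad z=\ell^Tu,\qquad
\binom{\hat\psi}{\hat z}=G(\partial)\binom{\psi}{z},\qquad \hat\psi=f'(\hat z).
\label{sys}
\end{equation}
The last two relations define $\psi=f'(z)+O(\ep^2)$ as a series of differential polynomials in $z$. Thus (\ref{sys}) is a deformation of (\ref{seed}), with dispersion surface $D_\ep=0$. Every solution of (\ref{scalar}) gives a solution $u=g_0{\bf a}F$, $\psi=g_0DF$.

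\begin{proposition}\label{Pham}
System (\ref{sys}) is Miura equivalent to $u_t=P\,\delta H^{(c)}/\delta u$, where $H^{(c)}$ has the form stated in Theorem \ref{T1} and contains no $t$-derivatives.
\end{proposition}

\pf
Integrals in this proof are over $x,y,t$. The entries of $G$ are commuting self-adjoint operators, and $\det G=1$. For any two variations we therefore have
$$
\int(\delta_1\psi\,\delta_2z-\delta_2\psi\,\delta_1z)=
\int(\delta_1\hat\psi\,\delta_2\hat z-\delta_2\hat\psi\,\delta_1\hat z)=0.
$$
By the Helmholtz criterion, $\psi$ is a variational derivative with respect to $z$. So (\ref{sys}) reads $u_t=P\,\delta{\cal H}/\delta u$, where ${\cal H}=\int h+\ep^2{\cal H}_2+\dots$ still contains $t$-derivatives.

We remove them by changes of variables in the action, as is done for higher order Lagrangians in mechanics \cite{DS}. With $u=PU$, the system is the Euler--Lagrange equation of
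$$
S=\tfrac12\int PU\cdot U_t-{\cal H}[PU],\qquad
\delta S=-\int\delta U\cdot(u_t-P\,\delta{\cal H}/\delta u).
$$
Let ${\cal H}_m$ be the first term containing $t$-derivatives. Integrating by parts, write
$$
{\cal H}_m=\int\big(h_m+X\cdot(u_t-Ph_u)\big),
$$
where $h_m$ contains no $t$-derivatives and $X$ is a differential polynomial in $u$ of degree $m-1$. The substitution $U\to U-\ep^mX$ induces the invertible local substitution $u\to u-\ep^mPX$. It changes the first term of $S$ by $\ep^m\int X\cdot u_t+\frac12\ep^{2m}\int PX\cdot X_t$, which is local in $u$. The new action therefore has the same form, with ${\cal H}_m$ replaced by $\int h_m$.

Repeating this for $m=2,4,\dots$ gives $H^{(c)}$. On solutions, the $t$-derivatives in the resulting substitution can be eliminated order by order. \qed

\begin{lemma}\label{Ldata}
Put $\ell(q)=\ell_1+\ell_2q$. For the flow of $H^{(c)}$,
\begin{align}
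\varphi&=-\frac{c\ep^2\ka^3}{12\det\hh}\,\big(\theta(q)\ell(q)^2\big)^2\,(1+O(\ep)),\label{phic}\\
V(1,2)&\equiv\beta\ka_{12}\,\theta(q_{12})\,\ell(q_1)\ell(q_2)\ell(q_{12})\,(1+O(\ep))\pmod{\Omega_{12}},\label{Vc}
\end{align}
where the terms $O(\ep)$ are polynomial in the variables $q$ at each order.
\end{lemma}

\pf
On the cone,
\begin{equation}
{\bf a}=\ka^2\theta(q)\ell(q)\,(1,q)^T/\det\hh.
\label{acone}
\end{equation}
So on the dispersion surface $D=\ka\varphi/\det\hh$, and $N\equiv\ka^2\theta\ell^2/\det\hh$ modulo $\varphi$. Now (\ref{ideal}) gives (\ref{phic}).

By (\ref{V}), a Miura transformation changes $V$ modulo $\Omega_{12}$ only by a factor $1+O(\ep)$ of the stated kind. We may thus use (\ref{sys}). Put $b=\hh P\ell$. Then $L-L_0$ is a scalar multiple of $b\,\ell^T$, and
$$
{\cal N}_2(r_1,r_2)=b\,(\ell^Tr_1)(\ell^Tr_2)(\beta+O(\ep)).
$$
Up to factors $1+O(\ep)$ we have $\ka r=(L_{22},-L_{21})^T$ and $\ka l=(L_{22},-L_{12})$. The correction $L-L_0$ then drops out of $\ell^Tr$ and $lb$, leaving $\ell^Tr=\ell(q)$ and $lb=b_1+qb_2$. The latter equals $\ka\theta\ell$ modulo $\varphi$, and $\varphi$ is divisible by $\ep^2\theta\ell$. \qed

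\section{Inheritance of hydrodynamic reductions}

For the KP and Toda equations, inheritance of reductions with few components was verified to low orders in \cite{FM}. To complete the existence part of Theorem \ref{T1} we need it to all orders. We join copies of the KdV hierarchy by a quadratic differential operator, as in Givental's formula \cite{Giv}. Locality is checked infinitesimally, following an idea of Buryak, Posthuma and Shadrin \cite{BPS}.

\begin{proposition}\label{Pinh}
System (\ref{sys}), and hence $(P,H^{(c)})$, is integrable to all orders.
\end{proposition}

\pf
\noindent{\bf Step 1: solitons on $n$ curves.} Choose series $q^i(\ka)=\sum_{m\ge0}q^i_m(\ep\ka)^{2m}$, $i=1,\dots,n$. The $q_0^i$ are distinct, and are not zeros of $\theta\ell$ or of $\xi$. These series define odd curves
$$
k^i(\ka)=\sum_m k^{(i,m)}\ep^{2m}\ka^{2m+1}
$$
on the dispersion surface. The function $D_\ep(k^i(\ka)+k^j(\ka'))$ vanishes at $\ka=0$ and at $\ka'=0$. For $i=j$ it also vanishes to second order at $\ka'=-\ka$. Divide it by $\ka\ka'$ if $i\ne j$, and by $\ep^2\ka\ka'(\ka+\ka')^2$ if $i=j$. The quotient is an even series in $\ep\ka,\ep\ka'$. Its constant term is a nonzero multiple of $(q_0^i-q_0^j)^2$ or of $d_2(q_0^i)$, respectively. So the factors in (\ref{sol}) are
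\begin{equation}
A=\left(\frac{\ka-\ka'}{\ka+\ka'}\right)^{2\delta_{ij}}
\exp\sum_{m,m'}B^{(i,m)(j,m')}(\ep\ka)^{2m+1}(\ep\ka')^{2m'+1},
\label{A}
\end{equation}
with a constant symmetric matrix $B$.

For $a=(i,m)$, let the derivation $\partial_a$ multiply an exponential on the $i$th curve by $\ep^{2m}\ka^{2m+1}$ and annihilate the others. Then $(\partial_x,\partial_y,\partial_t)=k^a\partial_a$, with summation over repeated indices. If $B$ is replaced by zero, $T$ becomes a product $T_0$ of $n$ soliton tau-functions of the KdV hierarchy. After rescaling the amplitudes, $T$ itself is the value at $s=1$ of
$$
T_s=\exp\left(\tfrac12s\ep^2B^{ab}\partial_a\partial_b\right)T_0.
$$

\noindent{\bf Step 2: locality.} Let $\cal B$ be the algebra of formal series in $\ep^2$ and the KdV jets $U^i_j$, $j\ge0$, where $U^i=U^i_0$. Each of these generators has {\it weight} one. The {\it degree} of $U^i_j$ is $j$, and that of $\ep$ is $-1$. We use the following standard properties of the KdV hierarchy \cite{Dic}:
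\begin{itemize}
\item The flow $\partial_{(i,m)}$ is a derivation $\nabla_{(i,m)}$ of $\cal B$. It has degree one, raises weight by $m$, and acts on the $i$th copy only. Moreover $\nabla_{(i,0)}U^i_j=U^i_{j+1}$.
\item For $a=(i,m)$ and $b=(i,m')$, the function $\ep^2\partial_a\partial_b\log T_0$ is a polynomial $W_{ab}$ in $\ep^2$ and the jets of $U^i=W_{(i,0)(i,0)}$. It has degree zero and weight $m+m'+1$. At $\ep=0$ it is a nonzero multiple of $(U^i)^{m+m'+1}$. For different copies $W_{ab}=0$.
\end{itemize}
Evaluations on solitons separate the elements of $\cal B$. Indeed, the part of an element of lowest order $p$ in the $U^i_j$ is recovered from the coefficients of $e_1\cdots e_p$.

The function ${\cal F}=\ep^2\log T_s$ satisfies $\partial_s{\cal F}=\frac12B^{ab}({\cal F}_a{\cal F}_b+\ep^2{\cal F}_{ab})$. Let $\phi_s$ be the automorphisms of the algebra of exponentials defined by $\partial_s\phi_s=B^{ab}{\cal F}_a\partial_b\circ\phi_s$, $\phi_0={\rm id}$. Then $\nabla_a=\phi_s^{-1}\partial_a\phi_s$ and $W_{ab}=\phi_s^{-1}{\cal F}_{ab}$ satisfy
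\begin{equation}
\partial_s\nabla_a=B^{a'b'}W_{aa'}\nabla_{b'},\qquad
\partial_sW_{ab}=B^{a'b'}\left(W_{aa'}W_{bb'}+\tfrac12\ep^2\nabla_{a'}\nabla_{b'}W_{ab}\right).
\label{flow}
\end{equation}
The right hand sides preserve degree and raise weight. With the KdV initial data, (\ref{flow}) therefore has a unique solution over $\cal B$, polynomial in $s$ in each weight. By uniqueness it evaluates on solitons to the quantities just defined.

Put $s=1$. Identities which hold on all solitons hold in $\cal B$. Hence the derivations $k^a\nabla_a$ commute, and we identify them with $\partial_x,\partial_y,\partial_t$. The expression $u=g_0{\bf a}F$ involves only derivatives of $F$ of order at least two. It is therefore an element of ${\cal B}^2$, and it satisfies (\ref{sys}).

Since $\xi\ne0$ at $q_0^i$, the element $\partial_x^jU^i$ is a nonzero multiple of $U^i_j$ plus terms of higher weight. So $\cal B$ is freely generated by $\ep^2$ and the $x$-jets of $R^i=U^i$, and we have a deformed reduction. Its limit at $\ep=0$ has the diagonal form (\ref{red}), because by (\ref{flow}) each $\nabla_a$ is a combination of KdV flows with coefficients of degree zero.

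\medskip
\noindent{\bf Step 3: all generic reductions occur.} On a coordinate axis, (\ref{flow}) becomes the same system for a single copy. By Sect.~2 it suffices to take $n=1$ and to show that, at $\ep=0$, we obtain every formal curve tangent to $(1,q_0)^T$. Regarding ${\bf a}$ as a bilinear form, our curve is
$$
u(U)=-\frac c\beta\sum_{m',m''}{\bf a}(k^{m'},k^{m''})\,W_{m'm''}.
$$
Add $\delta$ to $q_m$, $m\ge1$. Then $k^m$ changes by $\delta\,\partial_qk^0$, and the lower $k^{m'}$ do not change. Up to an invertible factor, the function divided in Step 1 is $\ka\ka'(q-q')^2+O(\ep^2)$, where $q-q'=O(\ep^2)$. So it changes by $O(\ep^{2m+2})$, and $B^{m'm''}$ changes only if $m'+m''+1\ge m$. By (\ref{flow}), $W_{m'm''}$ changes by $O(U^{m+m'+m''+1})$. Altogether $u(U)$ changes by
$$
(c_1\delta\,\partial_q{\bf a}+c_2{\bf a})\,U^{m+1}+O(U^{m+2}),
$$
where $c_1\ne0$ does not depend on $\delta$. By (\ref{acone}), ${\bf a}$ is tangent to the curve and $\partial_q{\bf a}$ is transversal. Thus $q_1,q_2,\dots$ can be chosen in turn to match any given curve. \qed

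\section{Constraints from nearly parallel waves}

We return to an arbitrary integrable deformation of (\ref{seed}), of any type. Call a rational function of the $\ka_i,q_i$ {\it regular} if it is defined at a generic point of the diagonal $q_1=q_2=\dots$. A series in $\ep$ is regular if its coefficients are. Multiply the equation for $u_{123}$ by $l_{123}$. By (\ref{V}) and Proposition \ref{Pscat},
\begin{equation}
\sum_{\rm cyc}\frac{V(1,2)\,V(12,3)}{\Omega_{12}}=\Omega_{123}Z+\hbox{regular},
\label{star}
\end{equation}
where the coefficients of $Z$ are regular up to powers of the $q_i-q_j$. A relation of this form persists under two operations on $V$:
\begin{itemize}
\item multiplication by $g_1g_2/g_{12}$, where $g=\exp(\ep^m\ka^m\gamma(q))$ and $\gamma$ is rational;
\item addition of a regular multiple of $\Omega_{12}$.
\end{itemize}
For the second, note that the value of $\Omega$ on the pair $(12,3)$ is $\Omega_{123}-\Omega_{12}$.

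A superscript $0$ denotes the value at $\ep=0$. As (\ref{seed}) is quasilinear, we have $V^0=\ka_2\,b(q_{12},q_1,q_2)+\ka_1\,b(q_{12},q_2,q_1)$ for some polynomial $b$. Expanding at $q_1=q_2=q_{12}$ gives
\begin{equation}
V^0\equiv\ka_{12}\big(E(q_{12})+Y(q_{12})(q_1+q_2-2q_{12})\big)\pmod{(q_1-q_2)^2}.
\label{EY}
\end{equation}
The polynomials $E,Y$ are examined in Sect.~7, where it is seen that $E\not\equiv0$.

\begin{lemma}\label{Lkey}
Let two pairs $(\varphi,V)$ satisfy (\ref{star}) modulo $\ep^{m+1}$, $m\ge1$, with $V^0$ as above. Suppose that, modulo $\ep^{m+1}$, they differ by $\ep^m\ka^{m+1}d(q)$ and $\ep^mV^0\nu$, where $\nu$ is regular, symmetric and homogeneous of degree $m$ in $\ka_1,\ka_2$.

(i) If $m\ne2$ then $d=0$. If $m=2$ then
\begin{equation}
E\,d'=2(E'-Y)\,d.
\label{dODE}
\end{equation}

(ii) If $d=0$, there is a rational function $\gamma$, zero for $m=1$, such that
$$
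\nu\equiv\ka_1^m\gamma(q_1)+\ka_2^m\gamma(q_2)-\ka_{12}^m\gamma(q_{12})\pmod{(q_1-q_2)^2}.
$$
\end{lemma}

\pf
Subtract the two relations (\ref{star}). Since $Q_{123}$ is coprime to the $q_i-q_j$, the two series $Z$ differ by a regular series modulo $\ep^m$. Put
$$
[I]=\sum_{i\in I}\ka_i^{m+1}d(q_i)-\ka_I^{m+1}d(q_I),\qquad \Psi_{12}=\nu(1,2)+\nu(12,3).
$$
Substitute $q_i=q+\delta p_i$, with generic $q$, and let $\delta\to0$. On the irreducible hypersurface $Q_{123}(p)=0$ the coefficient of $\ep^m$ gives
\begin{equation}
\sum_{\rm cyc}\frac{V^0(1,2)V^0(12,3)}{\Omega^0_{12}}
\left(\Psi_{12}-\frac{[12]}{\Omega_{12}^0}\right)-Z^0\,[123]=O(1).
\label{lin}
\end{equation}
Set $e=(E'-Y)/E$. By (\ref{EY}),
$$
\frac{V^0(1,2)V^0(12,3)}{\Omega^0_{12}}=\frac{{\cal U}\,w_{12}}{\delta^2}\big(1+\delta e\,p_{12}+O(\delta^2)\big),
\qquad w_{12}=\frac{\ka_{12}^2}{\ka_1\ka_2(p_1-p_2)^2},
$$
where ${\cal U}=\ka_{123}E^2+O(\delta)$ is common to the three terms. Relation (\ref{star}) at $\ep=0$ shows that $\sum w_{12}$ and $e\sum w_{12}p_{12}$ vanish on $Q_{123}(p)=0$, and that
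$$
Z^0=\frac{{\cal U}\,\ka_{123}}{\delta^4\,Q_{123}(p)}\sum_{\rm cyc}w_{12}(1+\delta e\,p_{12})+O(\delta^{-2}).
$$

\noindent{\bf Part (i).} The terms $\delta^{-4}$ and $\delta^{-3}$ of (\ref{lin}) do not involve $\nu$. We evaluate them at one point. For $p=(-1,1,0)$ and $\ka=(3,-1,K)$,
$$
Q_{123}=2(K-6),\qquad \sum w_{12}=-\frac{(K-6)(2K+1)}{3K},\qquad
\sum w_{12}p_{12}=\frac{2(K-6)}{3K}.
$$
At $K=6$ we have $(w_{12},w_{13},w_{23})=(-\frac13,\frac92,-\frac{25}6)$ and $(p_{12},p_{13},p_{23})=(-2,-\frac13,-\frac15)$. Multiplied by $-36\delta^4/{\cal U}$, relation (\ref{lin}) becomes
$$
(2-4\delta e)[12]+(81-27\delta e)[13]+(125-25\delta e)[23]-(104-16\delta e)[123]=O(\delta^2).
$$
With $n=m+1$, the term of order zero is $d(q)$ times
$$
-81\cdot9^n+104\cdot8^n+102\cdot6^n-125\cdot5^n-21\cdot3^n-2\cdot2^n+23(-1)^n.
$$
For $n=2,3,4$ this number is $468$, $0$, $-53100$. For $n\ge5$ it is negative, since $104(8/9)^5+102(2/3)^5<81$. Thus $d=0$ unless $m=2$. For $m=2$,
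$$
\big([12],[13],[23],[123]\big)=(18,-486,90,-270)\,d+\delta\,(-12,216,24,228)\,d'+O(\delta^2).
$$
The term of order $\delta$ is then $6480\,ed-3240\,d'$, which gives (\ref{dODE}).

\medskip
\noindent{\bf Part (ii).} Let $\nu_0(\ka_1,\ka_2)$ be the value of $\nu$ at $q_1=q_2=q$. The term $\delta^{-2}$ of (\ref{lin}) is
\begin{equation}
w_{12}\Psi_{12}+w_{13}\Psi_{13}+w_{23}\Psi_{23}=0,
\label{wPsi}
\end{equation}
with $\nu_0$ in place of $\nu$. For generic $\ka$ the equation $Q_{123}(p)=0$ has two solutions up to affine changes of $p$. They give non-proportional vectors $w$, since the squares $(p_i-p_j)^2$ determine $p$ up to shift and sign. Both vectors have zero sum. Hence the three $\Psi$'s coincide:
$$
\nu_0(a,b)+\nu_0(a+b,b')=\nu_0(b,b')+\nu_0(a,b+b').
$$
Applying $\partial_a\partial_{b'}$ shows that $\partial_a\partial_b\nu_0$ depends only on $a+b$. Rationality, symmetry and homogeneity then give $\nu_0=\gamma(a^m+b^m)-\tilde\gamma(a+b)^m$. Substituting back we get $\tilde\gamma=\gamma$. For $m=1$ this means $\nu_0=0$.

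Using the first operation above, we may now assume that $\nu_0=0$. The term $\delta^{-1}$ of (\ref{lin}) is then (\ref{wPsi}) with $\nu(1,2)=(p_1-p_2)\rho(\ka_1,\ka_2)$, where $\rho$ is rational of degree $m$. We must show that $\rho=0$.

Otherwise, normalise $\rho$ so that $\rho(a,b)\sim a^jb^n$ as $b\to\infty$, where $j+n=m$. Take $p=(s,1,0)$, $\ka_1=1$ and $\ka_3=\Lambda\to\infty$. On $Q_{123}=0$ we have $\ka_2\to-s^2$ and $w_{23}/w_{12}\sim\Lambda/(1+s)^2$. Write (\ref{wPsi}) as $w_{23}(\Psi_{23}-\Psi_{13})+w_{12}(\Psi_{12}-\Psi_{13})=0$, where
\begin{align*}
\Psi_{23}-\Psi_{13}&=\Lambda^{n-1}\big(\ka_1^j\ka_2(np_1-p_2)-\ka_2^j\ka_1(np_2-p_1)\big)+O(\Lambda^{n-2}),\\
\Psi_{12}-\Psi_{13}&=\nu(1,2)+\Lambda^n\big(\ka_{12}^jp_{12}-\ka_1^jp_1-\ka_2^jp_2\big)+O(\Lambda^{n-1}).
\end{align*}
This gives
$$
\Lambda^n\big(\Theta(s)+o(1)\big)=(1+s)^2(1-s)\,\rho(1,-s^2)+o(1),
$$
$$
\Theta=s(1+s)\big((1-s^2)^j-1\big)-(n+1)s^3-(-s^2)^j(n+1+s+s^2).
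$$

\noindent{\bf Case 1:} $n<0$. Then $\rho(1,-s^2)=0$ for all $s$, so $\rho=0$.

\noindent{\bf Case 2:} $n>0$. Then $\Theta=0$. But the lowest term of $\Theta$ is $-(n+1)(-s^2)^j$ if $j\le1$, and $-(m+1)s^3$ if $j\ge2$.

\noindent{\bf Case 3:} $n=0$. Then $(1-s)\Theta=(1-s^2)^2\rho(1,-s^2)$ is even in $s$. But its coefficient of $s^3$ is $-(m+1)$.

Each case is contradictory. \qed

We apply the lemma for $m=1,2,\dots$, each time removing $\nu$ by the two operations. Comparison with the undeformed system shows that $d_1=0$ and that $d_2$ satisfies (\ref{dODE}). This uses integrability to the order $\ep^2$ only. Comparison of two deformations which are integrable to all orders and have the same $d_2$ gives
\begin{equation}
\tilde\varphi=\varphi,\qquad \tilde V\equiv V\,\frac{g_1g_2}{g_{12}}\pmod{\Omega_{12}},\qquad
g=\exp\sum_{m\ge2}\ep^m\ka^m\gamma_m(q),
\label{gauge}
\end{equation}
with rational $\gamma_m$.

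\section{Deformable Hamiltonians of types I, II and III}

We now decide when (\ref{dODE}) has a nonzero polynomial solution.

\medskip
\noindent{\bf Types I and II.} On the cone $r^T\hh P=\tau r^T$. Therefore
$$
V^0\equiv\ka_{12}\,\theta(q_{12})\,h'''(r_1,r_2,r_{12})\pmod{(q_1-q_2)^2}.
$$
Put $C(q)=h'''(r,r,r)$, and choose the basis so that $\deg C=3$. Then $E=\theta C$ and $Y=\theta C'/3$, so (\ref{dODE}) gives
$$
d_2={\rm const}\cdot\theta^2\,C^{4/3}.
$$
This can be a nonzero polynomial only if $C$ is the cube of a linear function, which is condition (\ref{rank}). In that case, by (\ref{phic}), each solution is realised by exactly one $H^{(c)}$.

\medskip
\noindent{\bf Type III.} In the unshifted variables $(u_1,u_2)=(v,w)$, with $X=h_u$, the system reads
$$
\partial_tu_j=X^i\partial_iu_j+u_i\partial_jX^i+u_j\partial_iX^i.
$$
It is covariant under linear changes of $x,y$, so we may take $u_0=(1,0)$. Then
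$$
P_0=\begin{pmatrix}2\xi&\eta\\ \eta&0\end{pmatrix},\qquad
D=\tau^2-2\tau(h_{vv}\xi+h_{vw}\eta)-\eta^2\det\hh,
$$
and nondegeneracy gives $h_{vv}\ne0$. Choose the basis so that $X(q)=\hh r(q)$ has the original components $(-q/2,1)$. At $q=0$ the $w$-component of $r$ equals $X\cdot r=h_{vv}/\det\hh\ne0$. The relation $P_0X=\tau r$ then shows that, on the cone,
$$
\tau=O(q^2),\qquad \eta=\xi q+O(q^2),\qquad \xi/\ka\ne0\ \hbox{ at }q=0.
$$
The contribution of $h'''$ to $V^0$ is a multiple of $\tau_{12}$ modulo $(q_1-q_2)^2$, so it is of second order in $q_1,q_2$. With ${\bf k}=(\xi,\eta)$, the rest of $V^0$ is
$$
(X_1\cdot{\bf k}_{12})(X_{12}\cdot r_2)+(X_{12}\cdot{\bf k}_1)(X_1\cdot r_2)+(1\leftrightarrow2).
$$
To first order, $X_1\cdot{\bf k}_{12}=\xi_{12}(q_{12}-q_1/2)$ and $X_{12}\cdot{\bf k}_1=\xi_1(q_1-q_{12}/2)$. Up to a nonzero constant factor we find
$$
V^0=\ka_{12}\,(5q_{12}-q_1-q_2)+\dots,\qquad E=3q+O(q^2),\qquad Y=-1+O(q).
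$$
By (\ref{dODE}), a nonzero $d_2$ would vanish at $q=0$ to the order $8/3$. Hence $d_2=0$.

\medskip
Thus every integrable deformation has the same $d_2$ as exactly one {\it model}, namely $(P,H_0)$ in case (a) and some $(P,H^{(c)})$ in case (b).

\section{Uniqueness of deformations}

Poles of the functions $\gamma_m$ in (\ref{gauge}) would correspond to nonlocal transformations. We first exclude them. The argument uses all orders in $\ep$ at once.

\begin{lemma}\label{Lpoly}
If $V$ in (\ref{gauge}) belongs to a model, then all $\gamma_m$ are polynomials.
\end{lemma}

\pf
It suffices to exclude a pole at a given point, which we shift to $q=0$. We restrict (\ref{gauge}) to a branch of $\Omega_{12}=0$. For the undeformed model take $q_1=q_2=q$. For $c\ne0$, let $j$ be the order of $\theta\ell^2$ at $0$, and put $q_2=q$, $q_1=q+\ep q^jy$. By (\ref{phic}),
$$
\Omega_{12}=\ep^2q^{2j}\left(\frac{\ka_1\ka_2}{\ka_{12}}\,y^2-3\ka_1\ka_2\ka_{12}\,q^{-2j}d_2(q)+O(\ep)\right).
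$$
The implicit function theorem gives a root $y$ which is a power series in $q,\ep$.

On these branches $V=\ka_{12}E(q)(1+O(\ep))$, where $O(\ep)$ has no pole at $q=0$; for $c\ne0$ this follows from (\ref{Vc}). Moreover, if $E(0)=0$ then $q_1/q$ and $q_{12}/q$ are power series of the form $1+O(\ep)$. The coefficients of $\tilde V$ are polynomial in $q_1,q_2$. Hence the coefficients of
$$
\Xi=g_1g_2/g_{12}=1+\sum\ep^m\Xi_m
$$
have poles at $q=0$ of {\it bounded} orders $n_m\ge0$, and have none if $E(0)\ne0$. Let $\rho=\max n_m/m$; the maximum is attained.

The coefficient of $\ep^m$ in $\log\Xi$ has a pole of order at most $\rho m$. It equals $(\ka_1^m+\ka_2^m-\ka_{12}^m)\gamma_m(q)$ plus contributions of the earlier $\gamma$'s, whose pole orders are not increased by our substitution. By induction, $\gamma_m$ has a pole of order at most $\rho m$. It remains to show that $\rho=0$.

Suppose that $\rho>0$. In $\Xi$, retain only the terms proportional to powers of $\ep q^{-\rho}$, and set $\ep q^{-\rho}=1$. The result is
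$$
\exp\big(\Gamma(\ka_1)+\Gamma(\ka_2)-\Gamma(\ka_1+\ka_2)\big),
$$
where $\Gamma=O(\ka^2)$ is a formal series. This expression is nonconstant by the choice of $\rho$, and it is a polynomial because the $n_m$ are bounded. Its $\ka_2$-derivative at $\ka_2=0$ is $-\Gamma'(\ka_1)$, so $\Gamma$ is a polynomial too. But a nonconstant polynomial is not the exponential of a polynomial. \qed

\begin{proposition}\label{Pflow}
The flow of a deformation which is integrable to all orders is Miura equivalent to the flow of its model.
\end{proposition}

\pf
Suppose that the two flows agree modulo $\ep^m$. In the coefficient of $\ep^m$ of their difference, let $\Delta$ be the part of lowest degree $n$ in $u$. We show that $\Delta$ can be removed. Induction on $n$ and then on $m$ gives a formally convergent composition of Miura transformations.

Parametrise the cone by $\sigma=\sqrt\ka\,(1,q)^T\in\mathbb C^2$. The wave vector $k(\sigma)$ is quadratic in $\sigma$, and $L_0\sigma=0$. Evaluate the polarisation of $\Delta$ on plane waves with amplitudes $\sigma_i$ and wave vectors $k(\sigma_i)$, and put
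$$
\hat\Delta=\sigma_0^T\hh\,\Delta(\sigma_1,\dots,\sigma_n).
$$
This polynomial is odd in each $\sigma_i$. Let ${\cal I}_n$ be the ideal generated by the three components of $k(\sigma_0)-\sum_{i\ge1}k(\sigma_i)$.

The odd polynomials in $\sigma$ form a free module over $\mathbb C[\xi,\eta]$, with the two components of $\sigma$ as a basis. Indeed, these are independent because $P_0\hh$ has distinct eigenvalues for generic $\xi,\eta$, and the dimensions agree in each degree. So $n$-linear differential expressions correspond bijectively to polynomials odd in each $\sigma_i$, taken modulo the $\xi$- and $\eta$-generators of ${\cal I}_n$. A substitution $u\to u+\ep^mX$, with $X$ of degree $n$ in $u$, changes $\hat\Delta$ by $\pm\hat X$ times the $\tau$-generator. Thus $\Delta$ is removable if $\hat\Delta\in{\cal I}_n$.

\medskip
\noindent{\bf Case 1:} $n=1$. The dispersion laws agree, so $\hat\Delta$ vanishes at $\sigma_0=\pm\sigma_1$. With $a=\sigma_0+\sigma_1$ and $b=\sigma_0-\sigma_1$ we have ${\cal I}_1=(a_1b_1,\ a_2b_2,\ a_1b_2+a_2b_1)$. In degrees at least three this ideal coincides with its radical $(a_ib_j)$. Hence $\hat\Delta\in{\cal I}_1$.

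\medskip
\noindent{\bf Case 2:} $n=2$. The zero set of ${\cal I}_2$ consists of the parallel triples $\sigma_i=s_i\sigma$ with $s_0^2=s_1^2+s_2^2$. It is irreducible of codimension three. So ${\cal I}_2$ is a complete intersection, has no embedded components, and membership can be tested at a generic point. There
$$
{\cal I}_2=\big(\ka_0-\ka_{12},\ q_0-q_{12},\ (q_1-q_2)^2\big).
$$
By (\ref{gauge}), $\gamma_j=0$ for $j<m$, and $\hat\Delta\in{\cal I}_2$ provided $\gamma_m=0$. For $m=1$ there is nothing more to do.

Let $m\ge2$. The function $\Gamma=\ka^m\gamma_m(q)$ on the cone is determined by the leading term of $\tilde V/V-1$ on parallel waves, so it does not depend on the basis. By Lemma \ref{Lpoly}, applied in two bases, it is a polynomial in $\sigma$ of degree $2m$. It is therefore a polynomial $\Gamma(\xi,\eta,\tau)$. The local substitution $u\to u+\ep^m\Gamma(\partial_x,\partial_y,P_0\hh)u$ preserves the linear part of the flow at the order $\ep^m$. With the appropriate sign it cancels $\gamma_m$.

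\medskip
\noindent{\bf Case 3:} $n\ge3$. The coefficients $u_{1\dots n}$ of the two systems differ by
$$
\ep^mL_0^{-1}\hh\,\Delta(r_1,\dots,r_n)+O(\ep^{m+1}).
$$
On the cone $\adj L_0=\sigma_0\sigma_0^T$. By Proposition \ref{Pscat}, $\hat\Delta$ vanishes on the zero set of ${\cal I}_n$. The three generators have independent differentials unless all $\sigma_i$ are parallel. The parallel part of the zero set has dimension $n+1<2n-1$. So ${\cal I}_n$ is a generically reduced complete intersection, hence a radical ideal, and $\hat\Delta\in{\cal I}_n$. \qed

\centerline{\bf Proof of Theorem \ref{T1}:}\nopagebreak\smallskip

Existence is given by Propositions \ref{Pham} and \ref{Pinh}. The parameter $c$ is determined by the invariant $d_2$. By Proposition \ref{Pflow} we may assume that $(P_\ep,H)$ generates the flow of its model. It remains to show that $P_\ep=P$.

Let $P_\ep=P+\ep^mP_m+\dots$, $P_m\ne0$. Both $P_\ep$ and $P$ are invariant under the flow, so $P_m$ is invariant under (\ref{seed}). This means that $P_m$, like $P$, maps solutions $\chi$ of the adjoint linearised system to solutions of the linearised system. On the constant background the adjoint plane waves have amplitudes $\hh r$. Let $n$ be the lowest degree in $u$ which occurs in $P_m$.

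Suppose that $n\ge1$. On an $n$-wave background take $\chi=\hh r_0e_0+\dots$. The coefficient of $e_0e_1\cdots e_n$ in $P_m\chi$ is annihilated by the generically invertible matrix $L_0(k_0+\dots+k_n)$. So the part of degree $n$ vanishes, a contradiction.

Suppose that $n=0$. On plane waves $P_m\chi=b(k)P\chi$, where $b\not\equiv0$ is homogeneous of degree $m$. On the background $r_2e_2$ take $\chi=\hh r_1e_1+\chi_{12}e_1e_2$. The solution $(P_m-b(k_1)P)\chi$ has no term with $e_1$ alone, so it vanishes. On the other hand, $P\chi=\tau_1(r_1e_1+u_{12}e_1e_2)$. By (\ref{V}) and $E\not\equiv0$, the coefficient $\chi_{12}$ has a pole at $q_1=q_2$, with leading direction $\hh r_{12}$. Hence $b(k_1+k_2)=b(k_1)$ for parallel waves. Since $m\ge1$, this forces $b=0$, again a contradiction.

Thus $P_\ep=P$. As $\det P_0\not\equiv0$, the operator $P$ is injective on differential polynomials of positive degree. So the Hamiltonians coincide as well. \qed

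\centerline{\bf Proof of Theorem \ref{T2}:}\nopagebreak\smallskip

Compare $H$ with its model for $m=1,2$, as in Proposition \ref{Pflow}. Let $S$ be the lowest part of the difference of the Hamiltonians, of degree $n+1$ in $u$. Its value on plane waves is a symmetric polynomial $\hat S$, and up to a constant factor
$$
\hat\Delta=\tau(\sigma_0)\,\hat S(i\sigma_0,\sigma_1,\dots,\sigma_n).
$$
Lemma \ref{Lpoly} is not available now, but it is not needed, because $\gamma_2=0$. Indeed, let $m=n=2$. On parallel waves the symmetry of $\hat S$ makes $\nu$ a multiple of $\ka_1^2+\ka_2^2+\ka_{12}^2$. Lemma \ref{Lkey} gives $\nu=-2\gamma_2\ka_1\ka_2$ there, so both vanish.

The factor $\tau(\sigma_0)$ does not vanish identically on any component of the zero set of ${\cal I}_n$. The three tests of Proposition \ref{Pflow} therefore give $\hat S(i\sigma_0,\sigma_1,\dots)\in{\cal I}_n$. After symmetrisation, this says that $S$ is the derivative of a local functional $K$, of differential degree $m-1$, along the linearisation of (\ref{seed}). The canonical transformation generated by $\pm\ep^mK$ removes $S$, and induction on $n$ completes the reduction. Distinct values of $c$ are again distinguished by $d_2$. \qed

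\section{Concluding remarks}

For the constant brackets, the rank condition (\ref{rank}) has a simple meaning. Integrability forces the first dispersive correction to be $\theta^2C^{4/3}$, and locality requires it to be a polynomial. For the bracket of type III the obstruction is the exponent $8/3$, which does not depend on the Hamiltonian. Theorem \ref{T1} also shows that the nontrivial deformations of brackets found in \cite{Cas} cannot occur in a deformation of (\ref{seed}) which is integrable to all orders.

The results are formal. We have not proved convergence in $\ep$, nor convergence of the Taylor series in the transformations and deformed reductions. Also, Lemma \ref{Lpoly} uses all orders at once, so we do not classify deformations which are integrable only to a finite order $m\ge3$.

\end{document}
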